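\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\af}{\mathbb{A}}
\newcommand{\pl}{\mathbb{P}}
\newcommand{\mot}{\mathcal{M}_A}
\newcommand{\corr}{\mathcal{C}or_A}
\newcommand{\ra}{\rightarrow}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\xra}[1]{\xrightarrow{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}

\title{Gysin Sequences and the Motive of a Relative Cellular Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nenashev and Zainoulline showed that, for any oriented cohomology theory in
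characteristic $0$, the motive of a relative cellular space is a sum of
twisted motives of the bases of its cells. We give a short proof by induction
over open unions of cells. It needs no push-forwards with support, no
homology of singular varieties and no algebraic cobordism.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety with closed subsets
$X=X_0\supset\ldots\supset X_n\supset X_{n+1}=\emptyset$, and suppose that
each cell $E_i=X_i\smallsetminus X_{i+1}$ is an affine bundle of rank $r_i$
over a smooth projective variety $Y_i$. Let $A$ be an oriented cohomology
theory, as defined by Panin \cite{Pa}, over a field of characteristic $0$.
Our goal is a simple proof of the main theorem of A.~Nenashev and
K.~Zainoulline \cite[Thm.~6.5]{NZ}, which gives an isomorphism of $A$-motives
\begin{equation}\label{motdecomp}
X\cong\bigoplus_{i=0}^n Y_i\otimes L^{\otimes r_i},
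\end{equation}
$L$ being the Lefschetz motive (Thm.~\ref{mainthm}). We also recover their two
formulas
\begin{equation}\label{cohdecomp}
\bigoplus_{i=0}^n A^{*-c_i}(Y_i)\;\cong\;A^*(X)\;\cong\;
\bigoplus_{i=0}^n A^{*-r_i}(Y_i),
\end{equation}
in which $c_i$ is the codimension of $E_i$ in $X$.

For Chow groups the result is due to N.~Karpenko \cite{Ka}; see also
\cite{CGM}. His proof runs through the varieties $X_i$, which are usually
singular, whereas $A$ is defined for smooth varieties only. In \cite{NZ},
at the suggestion of A.~Merkurjev, the $X_i$ appear as supports, and the
localization sequences for the groups $A_{X_i}(X)$ are split one by one. This
requires push-forwards with support. They are constructed in
\cite[Sect.~3]{NZ} to the extent needed, and in general by A.~Smirnov
\cite{Sm} and M.~Levine \cite{Le}.

Later work opened two other routes. One can lift Karpenko's decomposition to
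the algebraic cobordism $\Omega$ by a theorem of A.~Vishik and N.~Yagita
\cite{VY} and then specialize it to $A$ (see \cite{Ne} for such an argument).
This rests on the case of Chow groups and on the main theorems of \cite{LM}.
For theories represented by motivic spectra, one can instead use the vanishing
of $MGL^{2m+1,m}$ on smooth varieties, a consequence of the
Hopkins--Morel--Hoyois theorem \cite{Ho}.

We work with the open sets $U_i=X\smallsetminus X_i$. They are smooth, and
$U_{i+1}$ is the union of $U_i$ and the smooth closed subvariety $E_i$, so the
ordinary Gysin sequence applies. This way of avoiding singularities is used
by M.~Zibrowius \cite{Zi} and M.~Wendt \cite{We}, and in topology by M.~Atiyah
and R.~Bott \cite{AB}. The problem is to show that the boundary maps vanish.
Wendt does so for Tate motives by a vanishing theorem, which a general $A$
does not satisfy. Our observation is that \emph{the induction hypothesis
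itself kills the boundary map}, if it is stated in terms of classes defined on
all of $X$. For it then says that every class on $U_i$ extends to $X$, and in
particular to $U_{i+1}$.

Thus no substitute for \cite[Sect.~3]{NZ} is needed. The projective
completions of the cells and the passage to transposed correspondences in
\cite{NZ} drop out as well. We keep three ideas from earlier proofs: closures
of graphs \cite{Ka}, pulling back and pushing forward through smooth
compactifications of the cells \cite{NZ}, and Manin's identity principle
\cite{Ma}. In particular we still use resolution of singularities. It is our
only input beyond the basic properties of $A$.

Those properties are listed in Section~\ref{theories}. The induction is carried
out in Section~\ref{cohomology}, and Section~\ref{motives} translates it into
(\ref{motdecomp}). The last section, which is not needed for the proof,
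shows that the weakest form of resolution is already enough.

\paragraph{Conventions and notation.}
Varieties are quasi-projective over a field $k$, locally closed subsets carry
the reduced structure, and $pt=\spec k$. As in \cite{NZ}, a push-forward of
codimension $c$ is taken to raise degrees by $c$. If it raises them by $2c$ or
by $(2c,c)$, all shifts below are to be rescaled in the same way. Degrees on
disconnected varieties are counted componentwise.

\section{Properties of oriented theories}\label{theories}

Let $A$ be an oriented cohomology theory in the sense of \cite{Pa}. It assigns
to a smooth variety $V$ a graded ring $A(V)$, contravariantly in $V$. We use
the following basic facts, due to Panin and Smirnov.

\begin{ntt}[Homotopy invariance]\label{homotopy}
If $p:E\ra Y$ is an affine bundle over a smooth variety, then
$p^*:A(Y)\ra A(E)$ is bijective \cite[2.2.6]{Pa}.
\end{ntt}

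\begin{ntt}[Push-forwards]\label{push}
A projective morphism $f:W\ra V$ of smooth varieties, of codimension $c$,
induces a map $f_*:A^*(W)\ra A^{*+c}(V)$. These maps are functorial and are
homomorphisms of two-sided $A(V)$-modules (the projection formula). They
commute with base change along smooth morphisms $V'\ra V$, in particular with
restriction to open subsets \cite[Def.~4.1.2, Thm.~4.1.4]{Pa1}.
\end{ntt}

\begin{ntt}[Gysin sequence]\label{gysin}
A closed embedding $e:E\hra V$ of smooth varieties with complement $U$ gives a
long exact sequence
$$
\ldots\ra A(V)\xra{\rho}A(U)\xra{\partial}A(E)\xra{e_*}A(V)\xra{\rho}A(U)
\ra\ldots,
$$
where $\rho$ is the restriction. This is the localization axiom for the pair
$(V,U)$, rewritten by means of the Thom isomorphism $A(E)\cong A(V,U)$ through
which $e_*$ is defined \cite[Sect.~4.2]{Pa1}.
\end{ntt}

\section{Cohomology of a relative cellular space}\label{cohomology}

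In this section and the next, $k$ has characteristic $0$.

\begin{ntt}\label{cells}
A \emph{relative cellular space} is a smooth projective variety $X$ with
closed subsets $X=X_0\supset\ldots\supset X_{n+1}=\emptyset$ and affine bundles
$$
p_i:E_i=X_i\smallsetminus X_{i+1}\ra Y_i,\qquad 0\le i\le n,
$$
of ranks $r_i$ over smooth projective varieties. The $X_i$ may be singular
and need not be equidimensional.

We may and do assume that $X$ and all $Y_i$ are connected. Indeed, the
components of $X$ can be treated separately, and the filtration can be refined
by removing the components of $E_i$ one at a time. Then $E_i$ is smooth and
irreducible, of codimension
\begin{equation}\label{dims}
c_i=\dim X-\dim Y_i-r_i.
\end{equation}
Put $U_i=X\smallsetminus X_i$, so that $E_0=U_1\subset\ldots\subset U_{n+1}=X$.
The inclusion $e_i:E_i\hra U_{i+1}$ is a closed embedding of smooth varieties
with complement $U_i$.
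\end{ntt}

\begin{ntt}\label{models}
Since $e_i$ is a closed embedding, so is $(e_i,p_i):E_i\ra U_{i+1}\times Y_i$.
Let $Z_i$ be the closure of its image in $X\times Y_i$. The open part of $Z_i$
lying over $U_{i+1}$ is then $E_i$ itself.

By Hironaka's theorem \cite{Hi} (see also \cite[Ch.~3]{Ko}), an integral
projective variety in characteristic $0$ receives a birational morphism from a
smooth projective variety that is an isomorphism over the smooth locus.
Choose such a morphism $W_i\ra Z_i$, and let $f_i:W_i\ra X$ and
$g_i:W_i\ra Y_i$ be the two projections. Nothing is changed over $U_{i+1}$, so
\begin{equation}\label{over}
f_i^{-1}(U_{i+1})=E_i,\qquad f_i|_{E_i}=e_i,\qquad g_i|_{E_i}=p_i.
\end{equation}
\end{ntt}

\begin{thm}\label{decthm}
For every smooth variety $T$, the maps
$\theta_i=(f_i\times\id_T)_*\,(g_i\times\id_T)^*$ add up to an isomorphism of
$A(pt)$-modules
$$
\bigoplus_{i=0}^n A^{*-c_i}(Y_i\times T)\xra{\cong}A^*(X\times T).
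$$
\end{thm}

There are two steps. We first compute the restriction of $\theta_i$ to
$U_{i+1}$, and then add the cells one at a time, starting from the open one.

\begin{proof}
Write $B(V)=A(V\times T)$, and abbreviate $(f\times\id_T)^*$ and
$(f\times\id_T)_*$ to $f^*$ and $f_*$. Since $-\times T$ preserves all the
hypotheses in \ref{homotopy}--\ref{gysin}, these statements hold for $B$.

\medskip\noindent{\bf I.}
By (\ref{over}) and base change to the open subset $U_{i+1}\subset X$,
\begin{equation}\label{restr}
\theta_i(y)|_{U_{i+1}}=(e_i)_*\,p_i^*(y)\qquad\text{for all }y\in B(Y_i).
\end{equation}
In particular $\theta_i(y)|_{U_i}=0$, by \ref{gysin}.

\medskip\noindent{\bf II.}
We show by induction on $i$ that the map
$$
\Theta_i:\bigoplus_{j<i}B(Y_j)\ra B(U_i),\qquad
(y_j)\mapsto\sum_{j<i}\theta_j(y_j)|_{U_i},
$$
is bijective. The case $i=n+1$ is the theorem. For $i=1$ we have
$\Theta_1=p_0^*$ by (\ref{restr}), and \ref{homotopy} applies.

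Suppose that $\Theta_i$ is bijective. Then every element of $B(U_i)$ is
restricted from $B(X)$, so $\rho:B(U_{i+1})\ra B(U_i)$ is onto. Hence
$\partial=0$ in the Gysin sequence of $e_i$, and the diagram
\begin{equation}\label{ladder}
\vcenter{\xymatrix{
0\ar[r]&B(Y_i)\ar[r]\ar[d]_{p_i^*}&
\bigoplus_{j\le i}B(Y_j)\ar[r]\ar[d]^{\Theta_{i+1}}&
\bigoplus_{j<i}B(Y_j)\ar[r]\ar[d]^{\Theta_i}&0\\
0\ar[r]&B(E_i)\ar[r]^-{(e_i)_*}&B(U_{i+1})\ar[r]^-{\rho}&B(U_i)\ar[r]&0
}}
\end{equation}
has exact rows. It commutes by Step I. The outer vertical maps are bijective,
and therefore so is $\Theta_{i+1}$.
\end{proof}

\section{Decomposition of the $A$-motive}\label{motives}

What remains is formal. We recall the definitions, which follow \cite{Ma} and
\cite{NZ}, and check the two facts about them that we need.

\begin{ntt}
For smooth projective $X$ and $Y$, the group of \emph{correspondences of
degree $c$} is $\corr^c(X,Y)=A^{\dim X+c}(X\times Y)$. The composite of
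$\alpha\in\corr(X,Y)$ and $\beta\in\corr(Y,T)$ is
$$
\beta\circ\alpha=(\pr_{13})_*(\pr_{12}^*\alpha\cup\pr_{23}^*\beta),
$$
formed with the projections of $X\times Y\times T$. The category $\mot$ of
\emph{$A$-motives} is the pseudo-abelian completion of $\corr^0$. Its objects
are pairs $(X,\pi)$ with $\pi\in\corr^0(X,X)$ idempotent, and
$$
\Hom((X,\pi),(Y,\pi'))=\pi'\circ\corr^0(X,Y)\circ\pi.
$$
The pair $(X,\id)$ is denoted by $X$. Tensor products come from products of
varieties and external products of correspondences.
\end{ntt}

\begin{ntt}[Twists]\label{twist}
Let $a\in\corr^1(pt,\pl^1)=A^1(\pl^1)$ be the class of a rational point and
let $b=1\in\corr^{-1}(\pl^1,pt)=A^0(\pl^1)$. Then $b\circ a=\id_{pt}$, and
$L=(\pl^1,a\circ b)$ is the \emph{Lefschetz motive}. It is the summand of
$\pl^1$ given by the second term in the projective bundle formula
$A(T\times\pl^1)=A(T)\oplus A(T)\,a$.

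Put $a_r=\id_Y\times a^{\times r}$ and $b_r=\id_Y\times b^{\times r}$. These
have degrees $r$ and $-r$, and
$$
b_r\circ a_r=\id_Y,\qquad
Y\otimes L^{\otimes r}=(Y\times(\pl^1)^r,\;a_r\circ b_r).
$$
So $\beta\mapsto\beta\circ b_r$ is a bijection
$\corr^r(Y,T)\ra\Hom(Y\otimes L^{\otimes r},T)$, with inverse $-\circ a_r$.
A correspondence $\alpha\in\corr^{-r}(X,Y)$ defines a morphism
$a_r\circ\alpha:X\ra Y\otimes L^{\otimes r}$. Under the bijection, composition
with this morphism becomes $\beta\mapsto\beta\circ\alpha$.
\end{ntt}

The next formula is standard (compare \cite{Ma} and \cite[Lemma~5.8]{NZ}).

\begin{lem}\label{span}
Let $f:W\ra X$ and $g:W\ra Y$ be morphisms of smooth projective varieties, and
let $\alpha=(f,g)_*(1)\in\corr^{\dim Y-\dim W}(X,Y)$. Then
$$
\beta\circ\alpha=(f\times\id_T)_*\,(g\times\id_T)^*\beta
\qquad\text{for all }\beta\in\corr(Y,T).
$$
\end{lem}

\begin{proof}
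Let $h=(f,g)\times\id_T$. Base change gives $\pr_{12}^*\alpha=h_*(1)$, and the
projection formula gives
$$
\beta\circ\alpha=(\pr_{13})_*\bigl(h_*(1)\cup\pr_{23}^*\beta\bigr)
=(\pr_{13}\circ h)_*\,(\pr_{23}\circ h)^*\beta.
$$
Here $\pr_{13}\circ h=f\times\id_T$ and $\pr_{23}\circ h=g\times\id_T$.
\end{proof}

\begin{thm}[Nenashev--Zainoulline]\label{mainthm}
Let $X$ be a relative cellular space over a field of characteristic $0$, with
bases $Y_i$ and ranks $r_i$. For every oriented cohomology theory $A$ there is
an isomorphism in $\mot$
$$
X\xra{\cong}\bigoplus_{i=0}^n Y_i\otimes L^{\otimes r_i}.
$$
\end{thm}

\begin{proof}
Denote the right hand side by $M$. The correspondences
$\alpha_i=(f_i,g_i)_*(1)$ lie in $\corr^{-r_i}(X,Y_i)$, so they define a
morphism $\varphi:X\ra M$. Let $T$ be smooth and projective. By \ref{twist}
and Lemma~\ref{span}, the map $-\circ\varphi:\Hom(M,T)\ra\Hom(X,T)$ is
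$$
(\theta_0,\ldots,\theta_n):
\bigoplus_{i=0}^n A^{\dim Y_i+r_i}(Y_i\times T)\ra A^{\dim X}(X\times T).
$$
By (\ref{dims}), this is the isomorphism of Theorem~\ref{decthm} in degree
$\dim X$. Every motive is a direct summand of some $T$, so $\varphi$ is an
isomorphism by Yoneda's lemma.
\end{proof}

The first formula in (\ref{cohdecomp}) is Theorem~\ref{decthm} for $T=pt$. The
second is obtained by applying to $\varphi$ the functor
$(V,\pi)\mapsto\pi\circ\corr^*(pt,V)$, which takes $X$ to $A^*(X)$ and
$Y\otimes L^{\otimes r}$ to $a_r\circ\corr^{*-r}(pt,Y)\cong A^{*-r}(Y)$.

\section{Arbitrary smooth models of the cells}\label{weak}

In \ref{models} we asked that $W_i\ra Z_i$ be an isomorphism over $E_i$. We now
show that this can be dropped, so that only the existence of a smooth
projective model dominating $Z_i$ matters. This weak form of resolution has
much shorter proofs than Hironaka's \cite{AJ,BP}. (They are written over an
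algebraically closed field; see the introduction of \cite{Par} for a comment
on other fields of characteristic $0$.)

We need the following version, for Panin's theories, of the familiar
nilpotence of classes supported in positive codimension (compare \cite{LM}).

\begin{lem}\label{nil}
Let $S$ be a smooth variety over a perfect field. If $v\in A(S)$ vanishes on a
dense open subset, then $v$ is nilpotent.
\end{lem}

\begin{proof}
Let $U$ be maximal among the dense open subsets on which $v$ is nilpotent, say
$v^m|_U=0$, and suppose that $U\neq S$. Choose a non-empty open subset $D$ of
$S\smallsetminus U$ that is smooth and has trivial normal bundle in $S$. Then
$V=U\cup D$ is open and $e:D\hra V$ is closed, so $v^m|_V=e_*(w)$ for some $w$
by \ref{gysin}. By the self-intersection formula \cite{Pa1}, the map $e^*e_*$
is multiplication by the top Chern class of the normal bundle. This class is
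zero, as the bundle is trivial of positive rank. Hence
$v^{2m}|_V=e_*(w\cup e^*e_*w)=0$, contrary to the choice of $U$.
\end{proof}

\begin{prop}
Let $k$ be perfect, and let $W_i\ra Z_i$ be any birational morphisms from
smooth projective varieties. Then Theorems~\ref{decthm} and~\ref{mainthm} hold
for $X$, with the maps built from these $W_i$.
\end{prop}

\begin{proof}
Over $U_{i+1}$ the morphism $W_i\ra Z_i$ restricts to a projective birational
morphism $h:f_i^{-1}(U_{i+1})\ra E_i$. The class $u=h_*(1)\in A^0(E_i)$ equals
$1$ on a dense open subset, so it is a unit by Lemma~\ref{nil}.
Formula (\ref{restr}) becomes
$$
\theta_i(y)|_{U_{i+1}}=(e_i)_*\,h_*h^*\,p_i^*(y)=(e_i)_*(u\cup p_i^*(y)).
$$
Thus $p_i^*$ is replaced throughout Step II by the bijection $u\cup p_i^*$,
and the rest of the argument is unchanged.
\end{proof}

\end{document}
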